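\documentclass[12pt]{article}
\usepackage[a4paper, total={7in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{The Irreducible Decomposition of the Equivariant $H^*$-Polynomial of the Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a positive combinatorial rule for the multiplicity of every irreducible representation of $S_n$ in every coefficient of the equivariant $H^*$-polynomial of every hypersimplex. This answers a question of Clarke and K\"olbl, who settled the second hypersimplex. More generally, we write each $H^*$-coefficient of each slice $\{x\in[0,r]^n : \sum x_i=k\}$ of a cube as an explicit sum of skew Schur functions. As applications, we find exactly which coefficients of the hypersimplex contain the trivial character, and we expand the Eulerian quasisymmetric functions $Q_{(n),j}$ of Shareshian and Wachs into skew Schur functions.
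\end{abstract}

\section{Introduction}

If $P\subseteq\RR^n$ is a lattice polytope, then
\[
\sum_{m\ge0}|mP\cap\ZZ^n|\,t^m=\frac{h^*_P(t)}{(1-t)^{\dim P+1}}
\]
for a polynomial $h^*_P(t)$. Stanley \cite{Stanley80} proved that its coefficients are non-negative integers, and a recurring problem is to say what they count. A standard test case is the \emph{hypersimplex} $\Delta_{k,n}=\Delta^1_{k,n}$, which belongs to the family of \emph{cube slices}
\[
\Delta^r_{k,n}=\{x\in[0,r]^n : x_1+\dots+x_n=k\},\qquad 0<k<rn,
\]
with $r$ and $k$ integers. Katzman \cite{Katzman} expressed the $h^*$-coefficients of these polytopes as alternating sums. Li \cite{Li} found positive formulas for half-open hypersimplices. Early \cite{Early} conjectured, and Kim \cite{Kim} proved, that the $h^*$-coefficients of cube slices count certain \emph{decorated ordered set partitions} (DOSPs) by winding number. This model has since been extended to slices of boxes \cite{FM}, refined to flag $h$-numbers \cite{Jiang}, and used to prove unimodality for the hypersimplex \cite{AZ}.

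\medskip
\noindent\textbf{Equivariant Ehrhart theory.}
When a finite group $G$ preserves $P$, Stapledon \cite{Stap11} lifts $h^*_P(t)$ to a series $H^*(P;G)[t]=\sum_m H^*_mt^m$ whose coefficients are virtual characters of $G$. They need not be \emph{effective}, that is, characters of representations, even when the series is a polynomial \cite{Clarke}. When they are effective, the analogue of the problem above is to find a positive rule for their irreducible multiplicities. For the unit cube under coordinate permutations, such a rule is given by Stembridge's marked tableaux; see \cite{Stem92} and \cite[Section~9]{Stap11}.

Elia, Kim and Supina \cite{EKS} proved that $H^*(\Delta_{k,n};S_n)$ is effective by showing that the $k$-th elementary symmetric polynomial defines a non-degenerate hypersurface. This argument gives no rule for the multiplicities. They also described the restriction to the cyclic group of order $n$, which preserves winding numbers. For the full symmetric group, Clarke and K\"olbl \cite{CK} gave an alternating formula for $H^*_m$ and proved that the sum $H^*[1]$ of all coefficients is the permutation character on hypersimplicial DOSPs. They determined the individual coefficients for $k=2$. Already there $H^*_1$ is not a permutation character, so no $S_n$-invariant statistic on DOSPs can replace the winding number. They left the general case open.

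\begin{question}[{\cite[Question~6.1]{CK}}]\label{q:CK}
How often does each irreducible character $\chi^\lambda$ of $S_n$ occur in the coefficient $H^*_m$ of $H^*(\Delta_{k,n};S_n)$?
\end{question}

\noindent\textbf{Overview and results.}
We answer Question~\ref{q:CK} for all $k$, $n$, $m$ and $\lambda$. The reflection $x\mapsto(1,\dots,1)-x$ allows us to assume $k\le n/2$, and we will see that $H^*_m=0$ for $m\ge n-1$. For a semistandard tableau $T$, put
\begin{align*}
\eta_i(T)&=\#\{\text{entries}\le i\}-i,\\
\omega_i(T)&=\min_{j\ge1}\big(\#\{\text{entries $i+1$ in columns}<j\}+\#\{\text{entries $i$ in columns}\ge j\}\big).
\end{align*}

\begin{theorem}\label{thm:tableau}
Let $1\le k\le n/2$ and $0\le m\le n-2$, and set
\[
(K,L,c)=\begin{cases}
(m+1,\,k,\,k)&\text{if } m+1\le k,\\
(k,\,m+1,\,k)&\text{if } k<m+1\le n-k,\\
(n-m-1,\,k,\,n-k)&\text{if } n-k<m+1.
\end{cases}
\]
The multiplicity of $\chi^\lambda$ in $H^*_m(\Delta_{k,n};S_n)$ is the number of semistandard tableaux $T$ of shape $\lambda$ with entries in $\{1,\dots,K\}$ such that:
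\begin{enumerate}
\item[(1)] the entries of $T$ sum to $K(n-L)+c$;
\item[(2)] $\omega_i(T)\ge2$ for all $a<i<b$, where $a$ is the last index in $\{0,\dots,K\}$ with $\eta_a(T)\le L-K$, and $b$ is the first with $\eta_b(T)\ge L$.
\end{enumerate}
In particular, $\chi^\lambda$ can occur only if $\lambda$ has at most $\min(k,\,m+1,\,n-m-1)$ rows.
\end{theorem}

After fixing notation in Section~\ref{sec:prelim}, we prove our main result, Theorem~\ref{thm:main}, in Section~\ref{sec:main}. It writes every $H^*$-coefficient of every cube slice as a sum of skew Schur functions. The proof uses no geometry and has two steps. First, the coefficients belong to a three-parameter family of virtual characters, whose symmetries allow us to normalise the parameters. Second, after this normalisation the alternating sum factors as a Toeplitz determinant times a generating function of walks. Each walk crosses a certain strip exactly once, and the determinant turns that crossing into a Jacobi--Trudi determinant. The cancellation of cycles against walks is the classical one behind Cramer's rule; see for example \cite{Viennot}.

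In Section~\ref{sec:hyp} we deduce Theorem~\ref{thm:tableau} and compute the multiplicity of the trivial character. For $2\le k\le n/2$, it is missing from a non-zero coefficient $H^*_m$ exactly when $m=1$, or $n=2k$ and $m=n-3$. This decides Stapledon's Conjecture~12.4 of \cite{Stap11} for the hypersimplex under every subgroup of $S_n$, and answers the part of \cite[Question~6.4]{CK} that concerns this conjecture. In Section~\ref{sec:sums} we extend the DOSP theorem of \cite{CK} to all cube slices, with a short proof. We also show that $Q_{(n),j}$ is a sum of members of our three-parameter family. Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries and notation}\label{sec:prelim}

\noindent\textbf{General notation.}
Throughout, $n\ge2$ and $r\ge1$ are fixed and $N=rn$. We follow \cite[Chapter~7]{EC2} for symmetric functions, with $h_i=e_i=0$ for $i<0$. We identify a virtual character of $S_n$ with its Frobenius characteristic, so that $\chi^\lambda=s_\lambda$. The pointwise product of characters is written $\otimes$, and juxtaposition is the product of symmetric functions.

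A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_p)$ may have zero parts. Its \emph{weight} is
\[
\wt(\alpha)=\sum_{i=1}^p(p-i)\alpha_i=\sum_{i=1}^{p-1}(\alpha_1+\dots+\alpha_i).
\]

\subsection{Equivariant Ehrhart theory of cube slices}

Let $\Lambda^j$ and $\Sym^j$ be the characters of the exterior and symmetric powers of the permutation representation $\CC^n$. They are zero for $j<0$. For $p\ge1$ and $d\in\ZZ$, let $M(p,d)$ be the permutation character on $\{x\in\{0,\dots,p-1\}^n:\sum x_i=d\}$. If $\sigma\in S_n$ has cycle lengths $\mu_1,\dots,\mu_\ell$, then
\begin{equation}\label{eq:chars}
\sum_j\Lambda^j(\sigma)(-z)^j=\prod_i(1-z^{\mu_i})=\Big(\sum_j\Sym^j(\sigma)z^j\Big)^{-1},
\qquad
\sum_dM(p,d)(\sigma)z^d=\prod_i\frac{1-z^{p\mu_i}}{1-z^{\mu_i}}.
\end{equation}

The lattice points of $m\Delta^r_{k,n}$ afford the character $M(rm+1,km)$. By definition \cite{Stap11,CK}, the $H^*$-series is the generating series of these characters multiplied by $\det(I-t\sigma)$, where $\sigma$ acts on $\CC^n$. Thus
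\begin{equation}\label{eq:Hdef}
H^*_m(\Delta^r_{k,n};S_n)=\sum_{j=0}^m(-1)^j\,\Lambda^j\otimes M\big(r(m-j)+1,\,k(m-j)\big).
\end{equation}
The series for a subgroup is obtained by restriction. The map $x\mapsto(r,\dots,r)-x$ shows that $k$ and $N-k$ give the same series.

\subsection{Skew Schur functions}

Let $\rho_1,\dots,\rho_l$ be non-negative integers and let $o_1,\dots,o_{l-1}$ be integers with $o_t\le\min(\rho_t,\rho_{t+1})$. Up to horizontal translation, there is a unique skew shape $\mu/\nu$ with \emph{row lengths} $\mu_t-\nu_t=\rho_t$ and \emph{overlaps} $\mu_{t+1}-\nu_t=o_t$. Rows $t$ and $t+1$ share $\max(o_t,0)$ columns. Stacking two shapes with overlap zero multiplies their skew Schur functions. We use the Jacobi--Trudi identity \cite[Theorem~7.16.1]{EC2}
\[
s_{\mu/\nu}=\det\big(h_{\mu_t-\nu_{t'}-t+t'}\big)_{t,t'=1}^l,
\]
and the following form of the Littlewood--Richardson rule.

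\begin{proposition}[{see \cite{Stem02}}]\label{prop:LR}
The coefficient of $s_\lambda$ in $s_{\mu/\nu}$ is the number of semistandard tableaux $T$ of shape $\lambda$ and content $\mu-\nu$ such that, for every $j\ge1$, adding to $\nu$ the content of the columns $j,j+1,\dots$ of $T$ gives a partition.
\end{proposition}

\section{Coefficients of the equivariant \texorpdfstring{$H^*$}{H*}-polynomial}\label{sec:main}

We begin with the family of virtual characters that contains all of the $H^*$-coefficients.

\begin{definition}\label{def:E}
A triple $(K,L,c)$ of positive integers is \emph{valid} if $c<N$ and $r$ divides $KL-c$. It is \emph{reduced} if, in addition, $K\le L\le N-K$. For a valid triple, let
\[
E(K,L,c)=\sum_{0\le rj<K}(-1)^j\,\Lambda^j\otimes M\Big(K-rj,\ \frac{(K-rj)L-c}{r}\Big).
\]
\end{definition}

Fix a reduced triple. Call an integer \emph{low} if it is at most $L-K$, and \emph{high} if it is at least $L$. The remaining $K-1$ integers form the \emph{strip} $\Omega=\{L-K+1,\dots,L-1\}$. A composition $\alpha$ of $n$ with $K$ parts has \emph{heights}
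\[
\eta_i=r(\alpha_1+\dots+\alpha_i)-i,\qquad 0\le i\le K.
\]
Because the triple is reduced, $\eta_0=0$ is low and $\eta_K=N-K$ is high. Let $a$ be the last index with a low height and $b$ the first index with a high height. Lemma~\ref{lem:once} below shows that $a<b$.

\begin{definition}\label{def:adm}
The composition $\alpha$ is \emph{admissible} if $\eta_i<\eta_{i+r}$ for all $a\le i\le b-r$. Equivalently,
\[
\alpha_{i+1}+\dots+\alpha_{i+r}\ge2\qquad\text{for all } a\le i\le b-r.
\]
In this case we build a skew shape $D(\alpha)$ from rows $R_1,\dots,R_K$ of lengths $\alpha_1,\dots,\alpha_K$. For each $i$ with $a<i\le b-r$, place $R_{i+r}$ directly below $R_i$ with overlap
\[
2-(\alpha_{i+1}+\dots+\alpha_{i+r-1}).
\]
By admissibility this is at most $\min(\alpha_i,\alpha_{i+r})$. The rows are now linked into chains, and we stack the chains with overlap zero.
\end{definition}

For $r=1$, admissibility says that $\alpha_{a+1},\dots,\alpha_b\ge2$. Consecutive rows among $R_{a+1},\dots,R_b$ then share exactly two columns, and no other rows share a column.

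\begin{theorem}\label{thm:main}
For every reduced triple $(K,L,c)$,
\begin{equation}\label{eq:main}
E(K,L,c)=\sum_\alpha s_{D(\alpha)},
\end{equation}
where $\alpha$ runs over the admissible compositions of $n$ with $K$ parts and weight $(KL-c)/r$.

Let $0<k\le N/2$. The coefficient $H^*_m(\Delta^r_{k,n};S_n)$ vanishes if $rm+1\ge N$. Otherwise it equals $E(K,L,c)$ for the reduced triple
\[
(K,L,c)=\begin{cases}
(rm+1,\,k,\,k)&\text{if } rm+1\le k,\\
(k,\,rm+1,\,k)&\text{if } k<rm+1\le N-k,\\
(N-rm-1,\,k,\,N-k)&\text{if } N-k<rm+1.
\end{cases}
\]
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. We first work out two examples.

\begin{example}\label{ex:37}
For $\Delta_{3,7}$ and $m=2$, the triple is $(3,3,3)$ and the strip is $\{1,2\}$. There are four compositions of weight $6$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$\alpha$ & heights & $(a,b)$ & $s_{D(\alpha)}$ & dimension\\
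\midrule
$(0,6,1)$ & $0,-1,4,4$ & $(1,2)$ & $h_6h_1$ & $7$\\
$(1,4,2)$ & $0,0,3,4$ & $(1,2)$ & $h_1h_4h_2$ & $105$\\
$(2,2,3)$ & $0,1,2,4$ & $(0,3)$ & $s_{333/11}=s_{322}$ & $21$\\
$(3,0,4)$ & $0,2,1,4$ & $(0,3)$ & not admissible & \\
\bottomrule
\end{tabular}
\end{center}
Treating the other degrees in the same way gives
\[
H^*[t]=h_7+(s_{52}+s_{43})\,t+(h_6h_1+h_4h_2h_1+s_{322})\,t^2+\big(h_5h_2+(s_{42}+s_{33})h_1\big)t^3+h_5h_2\,t^4.
\]
The dimensions $1,28,133,119,21$ form the $h^*$-vector of $\Delta_{3,7}$.
\end{example}

\begin{example}
For the hexagon $\Delta^2_{3,3}$ and $m=1$, the triple is $(3,3,3)$. The composition $(0,3,0)$ contributes $h_3$. The composition $(1,1,1)$ has heights $0,1,2,3$, so $R_3$ lies below $R_1$ with overlap one, and it contributes $e_2h_1$. Hence $H^*_1=s_3+s_{21}+s_{111}$.
\end{example}

\subsection{Symmetries}

\begin{proposition}\label{prop:sym}
Let $(K,L,c)$ be valid.
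\begin{enumerate}
\item[(1)] $H^*_m(\Delta^r_{k,n};S_n)=E(rm+1,k,k)$ for all $0<k<N$ and $m\ge0$.
\item[(2)] $E(K,L,c)=E(L,K,c)$.
\item[(3)] $E(K,L,c)=E(K,N-L,N-c)$ if $L<N$, and $E(K,L,c)=0$ if $L\ge N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) restates \eqref{eq:Hdef}. By \eqref{eq:chars} we have $M(p,d)=\sum_{i\ge0}(-1)^i\Lambda^i\otimes\Sym^{d-pi}$, and so
\begin{equation}\label{eq:double}
E(K,L,c)=\sum_{0\le rj<K}\ \sum_{i\ge0}(-1)^{i+j}\,\Lambda^j\otimes\Lambda^i\otimes\Sym^{((K-rj)(L-ri)-c)/r}.
\end{equation}
As $c>0$, the terms with $ri\ge L$ vanish. What remains is symmetric in $K$ and $L$, which proves (2).

Replacing each coordinate $x_i$ by $p-1-x_i$ gives $M(p,d)=M(p,n(p-1)-d)$. Moreover,
\[
n(p-1)-\frac{pL-c}{r}=\frac{p(N-L)-(N-c)}{r},
\]
and this number is negative when $L\ge N$. Applying this to each term of Definition~\ref{def:E} proves (3).
\end{proof}

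For $r=1$, parts (1) and (2) recover \cite[Theorem~3.3]{CK}, which is the equivariant form of Katzman's formula. Parts (2) and (3) take every valid triple with $K,L<N$ to one with $K\le L\le N/2$. So \eqref{eq:main} computes every member of the family.

\subsection{Walks and cycles}

For the rest of this section we fix a reduced triple. Let $q$ and $u$ be variables and put $z=q^r$. For $p\ge1$, define
\[
h^{(p)}_j=\sum_\gamma z^{\wt(\gamma)}h_{\gamma_1}\cdots h_{\gamma_p},
\qquad
e^{(p)}_j=\sum_\gamma z^{\wt(\gamma)}e_{\gamma_1}\cdots e_{\gamma_p},
\]
where $\gamma$ runs over the compositions of $j$ with $p$ parts.

\begin{lemma}\label{lem:gf}
The character $E(K,L,c)$ is the coefficient of $z^{(KL-c)/r}$ in
\[
\mathcal E=\sum_{0\le rj<K}(-1)^jz^{Lj}\,e^{(K-rj)}_j\,h^{(K-rj)}_{n-j}.
\]
\end{lemma}

\begin{proof}
Sort the points of $\{0,\dots,p-1\}^n$ into orbits, with $\alpha_i$ coordinates equal to $p-i$. This shows that $M(p,d)$ is the sum of $h_{\alpha_1}\cdots h_{\alpha_p}$ over the compositions $\alpha$ of $n$ with $p$ parts and weight $d$.

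The character $\Lambda^j\otimes(h_{\alpha_1}\cdots h_{\alpha_p})$ is induced from the restriction of $\Lambda^j$ to the Young subgroup of $\alpha$. Since $\bigwedge^i\CC^s$ has characteristic $e_ih_{s-i}$, it equals $\sum_\gamma\prod_ie_{\gamma_i}h_{\alpha_i-\gamma_i}$, summed over the compositions $\gamma$ of $j$ with $p$ parts. The weight is additive, so
\[
\sum_d\big(\Lambda^j\otimes M(p,d)\big)z^d=e^{(p)}_jh^{(p)}_{n-j}.
\]
The claim follows because $((K-rj)L-c)/r=(KL-c)/r-Lj$.
\end{proof}

For integers $x$ and $y$, let
\[
A(x,y)=\begin{cases}h_{(y-x+1)/r}&\text{if $r$ divides } y-x+1,\\ 0&\text{otherwise.}\end{cases}
\]
A \emph{walk} is a sequence of integers $\eta_0,\dots,\eta_p$ with $A(\eta_{i-1},\eta_i)\ne0$ for all $i$. Its steps therefore lie in $\{-1,r-1,2r-1,\dots\}$. In particular, a walk descends by at most one in each step, and $\eta_i\equiv\eta_0-i\pmod r$. The \emph{value} of a walk with $p\ge1$ steps is
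\[
\prod_{i=1}^pA(\eta_{i-1},\eta_i)\ \prod_{i=1}^{p-1}uq^{\eta_i}.
\]
Let $W$ be the sum of the values of all walks from $0$ to $N-K$. It is a power series in $u$.

Let $p=K-rj\ge1$. The walks from $0$ to $N-K$ with $p$ steps are the height sequences of the compositions $\gamma$ of $n-j$ with $p$ parts. They satisfy $\sum_{i=1}^{p-1}\eta_i=r\wt(\gamma)-\binom p2$. Therefore
\begin{equation}\label{eq:W}
h^{(p)}_{n-j}=q^{\binom p2}\,[u^{p-1}]\,W.
\end{equation}

The other factors of $\mathcal E$ come from a single determinant. Let $A_\Omega=(A(x,y))_{x,y\in\Omega}$, let $Z$ be the diagonal matrix with entries $uq^v$ for $v\in\Omega$, and put $\delta=\det(I-ZA_\Omega)$. If $K=1$, then $\delta=1$.

\begin{lemma}\label{lem:det}
We have
\[
\delta=\sum_{0\le rj<K}(-1)^j\,u^{rj}\,q^{\,rj(L-K+1)+\binom{rj}2}\;e^{(K-rj)}_j.
\]
\end{lemma}

\begin{proof}
The determinant is a sum over collections of disjoint simple cycles in $\Omega$. Each cycle contributes minus the product of the entries of $ZA_\Omega$ along it. Follow a cycle from its largest vertex. As no vertex is repeated, it must descend in unit steps until it jumps back to its start. So the cycles correspond to the intervals in $\Omega$ of length $rs$ with $s\ge1$, and such an interval contributes $-h_s\prod_vuq^v$, with the product over its points.

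Suppose that a collection covers $rj$ points. The $K-1-rj$ uncovered points cut $\Omega$ into $p=K-rj$ possibly empty segments. Number these $0,\dots,p-1$ from left to right, and let segment $i$ have $r\gamma_i$ points. The relation
\[
\Big(1+\sum_{s\ge1}h_sw^s\Big)^{-1}=\sum_{s\ge0}(-1)^se_sw^s
\]
shows that the sum of $\prod(-h_s)$ over all tilings of segment $i$ by intervals is $(-1)^{\gamma_i}e_{\gamma_i}$.

Number the covered points $0,\dots,rj-1$. If point $t$ lies in segment $i$, then it equals $L-K+1+t+i$. So the covered points sum to $rj(L-K+1)+\binom{rj}2+r\sum_ii\gamma_i$. Here $\sum_ii\gamma_i$ is the weight of the reverse of $\gamma$, and summing over $\gamma$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:factor}
We have $\mathcal E=q^{\binom K2}\,[u^{K-1}]\,(\delta W)$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:W} and Lemma~\ref{lem:det} with the identity
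\[
\binom K2+rj(L-K+1)+\binom{rj}2-\binom{K-rj}2=rjL.\qedhere
\]
\end{proof}

\subsection{Crossing the strip}

A \emph{crossing} is a walk that starts at a low vertex, ends at a high vertex, and has all other vertices in $\Omega$.

\begin{lemma}\label{lem:once}
In a walk from $0$ to $N-K$ with at most $K$ steps, every low vertex precedes every high vertex. Hence exactly one segment of the walk is a crossing, namely the one from the last low vertex to the first high vertex.
\end{lemma}

\begin{proof}
Passing from a high vertex to a low one means descending by at least $K$, which takes at least $K$ steps. The high vertex would then be the starting point $0$, but $0<L$. The second claim follows because the walk starts low and ends high.
\end{proof}

For $x$ low and $y$ high, let $C(x,y)$ be the sum of the values of the crossings from $x$ to $y$. Call a crossing $v_0,\dots,v_{g+1}$ \emph{admissible} if $v_i<v_{i+r}$ for all $0\le i\le g+1-r$. The next lemma removes all signs.

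\begin{lemma}\label{lem:cross}
For $x$ low and $y$ high,
\[
\delta\,C(x,y)=\sum_v\det\big(A(v_{i-1},v_{i'})\big)_{i,i'=1}^{g+1}\ \prod_{i=1}^guq^{v_i},
\]
where $v=(v_0,\dots,v_{g+1})$ runs over the admissible crossings from $x$ to $y$, of all lengths.
\end{lemma}

\begin{proof}
Write $A_{x,\Omega}$ for the row $(A(x,v))_{v\in\Omega}$ and $A_{\Omega,y}$ for the column $(A(v,y))_{v\in\Omega}$. Then
\[
C(x,y)=A(x,y)+A_{x,\Omega}(I-ZA_\Omega)^{-1}ZA_{\Omega,y},
\]
so the Schur complement formula gives
\[
\delta\,C(x,y)=\det\begin{pmatrix}A(x,y)&A_{x,\Omega}\\-ZA_{\Omega,y}&I-ZA_\Omega\end{pmatrix}.
\]
Expand by linearity in the rows indexed by $\Omega$. We obtain one term for each subset $J\subseteq\Omega$, with sign $(-1)^{|J|}$. Moving the column of $y$ to the last position cancels this sign. Thus
\[
\delta\,C(x,y)=\sum_{J\subseteq\Omega}m_J\prod_{v\in J}uq^v,
\]
where $m_J$ is the minor of $A$ with rows $(x,J)$ and columns $(J,y)$. Any ordering of $J$ may be used, provided that it is the same for rows and columns.

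The interior vertices of an admissible crossing are distinct, and the crossing is determined by $x$, $y$ and the set of these vertices. Indeed, $v_i\equiv x-i\pmod r$, and each residue class is visited in increasing order. So it suffices to show that if $m_J\ne0$, then $J$ is the interior of an admissible crossing from $x$ to $y$.

Suppose that $m_J\neq0$, and let $g=|J|$. For $\rho\in\ZZ/r\ZZ$, let $n_\rho$ be the number of elements of $J$ in the class $\rho$. A non-zero term of $m_J$ matches the rows in class $\rho+1$ with the columns in class $\rho$. Hence
\[
n_{\rho+1}+\mathbf 1_{x\equiv\rho+1}=n_\rho+\mathbf 1_{y\equiv\rho}\qquad\text{for all }\rho.
\]
These equations determine $(n_\rho)$ up to an additive constant. Choose $0\le g_0<r$ with $y\equiv x-g_0-1$. The residues of $x-1,\dots,x-g_0$ give one solution, and it has a zero entry, so the constant is non-negative. It follows that $J$ has the same residues as $x-1,\dots,x-g$, counted with multiplicity, and that $y\equiv x-g-1$.

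We may therefore order $J$ as $v_1,\dots,v_g$ with $v_i\equiv x-i$ and with each residue class increasing. Put $v_0=x$ and $v_{g+1}=y$. Since $x$ lies below $\Omega$ and $y$ lies above it, $v_i<v_{i+r}$ for all $0\le i\le g+1-r$.

It remains to check that $v$ is a walk. The entry $A(v_{i-1},v_{i'})$ vanishes unless $i\equiv i'\pmod r$. So $m_J$ is a product of principal minors of this matrix, one for each residue class of $i$. Each factor has increasing row labels $x_1<\dots<x_l$ and increasing column labels $y_1<\dots<y_l$. If a diagonal entry $A(x_t,y_t)$ were zero, then $y_t<x_t-1$, and so $A(x_{t'},y_{t''})=0$ for all $t'\ge t\ge t''$. This zero block of size $(l-t+1)\times t$ would force $m_J=0$. Hence $A(v_{i-1},v_i)\ne0$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:JT}
If $\alpha$ is admissible, then
\[
s_{D(\alpha)}=\det\big(A(\eta_{i-1},\eta_{i'})\big)_{a<i,i'\le b}\ \prod_{i\le a\text{ or }i>b}h_{\alpha_i}.
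\]
\end{lemma}

\begin{proof}
The rows $R_i$ with $i\le a$ or $i>b$ are isolated in $D(\alpha)$ and give the product. As in the previous proof, the determinant factors over the residue classes of $i$. Let $i_1<\dots<i_l$ be one such class in $\{a+1,\dots,b\}$, and let $\mu/\nu$ be the shape formed by the chain $R_{i_1},\dots,R_{i_l}$. We claim that
\[
\frac{\eta_{i_{t'}}-\eta_{i_t-1}+1}{r}=\mu_t-\nu_{t'}-t+t'\qquad\text{for all } t,t'.
\]
Each side is a function of $t$ plus a function of $t'$, so it is enough to check the cases $t=t'$ and $t=t'+1$. Put $i=i_{t'}$. In the first case both sides equal $\alpha_i$. In the second both equal $1-(\alpha_{i+1}+\dots+\alpha_{i+r-1})$, which is one less than the overlap. By the Jacobi--Trudi identity, the factor is $s_{\mu/\nu}$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $x$ low, let $U_x$ be the generating function of the walks from $0$ to $x$, with a factor $A(\cdot,\cdot)$ for each step and a factor $uq^v$ for each vertex $v$ except the first. For $y$ high, define $V_y$ similarly for the walks from $y$ to $N-K$, with a factor for each vertex except the last. Walks with no steps are allowed in both. Only walks with at most $K$ steps contribute to $W$ modulo $u^K$. So Lemma~\ref{lem:once} gives
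\[
W\equiv\sum_{x\text{ low},\ y\text{ high}}U_x\,C(x,y)\,V_y\pmod{u^K}.
\]
Only finitely many terms contribute to each power of $u$.

Multiply by $\delta$ and apply Lemma~\ref{lem:cross}. The coefficient $[u^{K-1}](\delta W)$ becomes a sum over the walks from $0$ to $N-K$ with exactly $K$ steps whose unique crossing is admissible. These are the height sequences of the admissible compositions $\alpha$. By Lemma~\ref{lem:JT}, the term of $\alpha$ is
\[
q^{\eta_1+\dots+\eta_{K-1}}\,s_{D(\alpha)}=q^{-\binom K2}z^{\wt(\alpha)}\,s_{D(\alpha)}.
\]
Corollary~\ref{cor:factor} now yields
\[
\mathcal E=\sum_{\alpha\text{ admissible}}z^{\wt(\alpha)}s_{D(\alpha)},
\]
and \eqref{eq:main} follows from Lemma~\ref{lem:gf}.

For the second statement, Proposition~\ref{prop:sym} gives $H^*_m=E(rm+1,k,k)=E(k,rm+1,k)$. This is zero if $rm+1\ge N$, and otherwise equals $E(N-rm-1,k,N-k)$. Since $k\le N/2$, each of the three triples is reduced in the stated range.
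\end{proof}

\section{The hypersimplex}\label{sec:hyp}

In this section $r=1$, and $H^*_m$ refers to $\Delta_{k,n}$ under the action of $S_n$.

\begin{proof}[Proof of Theorem~\ref{thm:tableau}]
Let $\alpha$ be admissible. Write $D(\alpha)=\mu/\nu$ with the rows in the order $R_1,\dots,R_K$. The overlap $o_i=\alpha_{i+1}+\nu_{i+1}-\nu_i$ is $2$ for $a<i<b$ and $0$ otherwise. For $T$ of content $\alpha$, the condition in Proposition~\ref{prop:LR} says that, for all $i$ and $j$,
\[
\nu_i+\#\{\text{entries $i$ in columns}\ge j\}\ \ge\ \nu_{i+1}+\alpha_{i+1}-\#\{\text{entries $i+1$ in columns}<j\}.
\]
This is equivalent to $\omega_i(T)\ge o_i$ for all $i$, which is condition (2).

Conversely, a tableau satisfying (2) has admissible content. If $b=a+1$, then $\alpha_b=\eta_b-\eta_a+1\ge K+1\ge2$. Otherwise we use $\omega_i(T)\le\min(\alpha_i,\alpha_{i+1})$. Finally, the entries of $T$ sum to $Kn-\wt(\alpha)$, so condition (1) says that $\wt(\alpha)=KL-c$. The result follows from Theorem~\ref{thm:main}.
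\end{proof}

For $k=2$ and $1\le m\le n-3$, the only candidate composition is $(2m,n-2m)$. Its middle height $2m-1$ lies in the strip $\{m\}$ only if $m=1$. So $H^*_1=s_{(n-2,2)}$ and $H^*_m=h_{2m}h_{n-2m}$ for $m\ge2$, in agreement with \cite[Theorem~5.1]{CK}.

\subsection{The trivial character}

Let $\Gamma(x,y)$ be the Gaussian binomial coefficient in $z$ that enumerates the partitions inside an $x\times y$ rectangle by size. It is palindromic of degree $xy$, and all of its coefficients up to that degree are positive.

\begin{theorem}\label{thm:trivial}
Let $2\le k\le n/2$. The multiplicity of the trivial character in $H^*_m$ is
\begin{equation}\label{eq:triv}
\sum_{\substack{i+j=m\\0\le i<n-k,\ 0\le j<k}}[z^{\,i(k-j)-j}]\ \Gamma(i,k-1-j)\,\Gamma(j,n-k-1-i).
\end{equation}
We have $H^*_m\neq0$ exactly for $0\le m\le n-n/k$. In this range the multiplicity is zero if and only if $m=1$, or $n=2k$ and $m=n-3$.
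\end{theorem}

\begin{proof}
For $m\ge n-1$, both $H^*_m$ and \eqref{eq:triv} vanish. Let $m\le n-2$, and take the triple of Theorem~\ref{thm:tableau}. The function $s_{D(\alpha)}$ contains $s_{(n)}$ once if no two cells of $D(\alpha)$ share a column, and not at all otherwise. So we must count the compositions of weight $KL-c$ with $b=a+1$. Put $\bar a=K-1-a$. In terms of the partial sums $t_i=\alpha_1+\dots+\alpha_i$, these compositions are given by
\[
0\le t_1\le\dots\le t_a\le L-1-\bar a,\qquad L+a+1\le t_{a+1}\le\dots\le t_{K-1}\le n,\qquad\sum_{i<K}t_i=KL-c.
\]
Since $KL-\bar a(L+a+1)=(a+1)(L-\bar a)$, their number is
\[
\sum_{a+\bar a=K-1}[z^{(a+1)(L-\bar a)-c}]\ \Gamma(a,L-1-\bar a)\,\Gamma(\bar a,n-L-1-a).
\]
In the three cases of Theorem~\ref{thm:tableau}, substitute $(a,\bar a)=(i,j)$, $(k-1-j,\,j)$ and $(n-k-1-i,\,k-1-j)$ respectively, where $i+j=m$. Each time, the range of summation and the product of Gaussian coefficients become those in \eqref{eq:triv}. The exponent becomes $f_1=i(k-j)-j$ in the first two cases and $f_2=j(n-k-i)-i$ in the third. The product is palindromic of degree $f_1+f_2$, so \eqref{eq:triv} holds in every case. Moreover, a summand is positive exactly when $f_1,f_2\ge0$.

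If $n-n/k<m\le n-2$, then $H^*_m=E(n-m-1,k,n-k)$ vanishes by Definition~\ref{def:E}, because $(n-m-1)k<n-k$. The case $m=0$ is clear. By \eqref{eq:Hdef} we have $H^*_1=h_kh_{n-k}-h_1h_{n-1}$, which is non-zero and has no trivial summand. If $n=2k$, then Proposition~\ref{prop:sym} gives $H^*_{n-3}=E(n-2,k,k)=E(2,k,k)=H^*_1$. It remains to find a positive summand for every other $m\le n-n/k$.

For $2\le m\le2k-2$, take $i=\lceil m/2\rceil$ and $j=\lfloor m/2\rfloor$. Then $1\le j\le i\le k-1$ and $i\le 2j$. So $f_1\ge0$, and $f_2\ge0$ unless $i=j+1$ and $n-k-i=1$. This exception forces $n=2k$ and $m=n-3$.

For $2k-2<m\le n-n/k$, take $j=k-1$ and $i=m-k+1$. Then $f_1=i-j>0$ and $f_2=(k-1)n-km\ge0$. The last inequality also implies $i<n-k$.
\end{proof}

Stapledon \cite[Conjecture~12.4]{Stap11} conjectured that every non-zero coefficient of an effective $H^*$-polynomial contains the trivial character. This is false in general \cite{Stap23,CK}, and he asked in \cite{Stap23} whether it holds when there is an invariant lattice triangulation. For hypersimplices we obtain a complete answer.

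\begin{corollary}\label{cor:subgroups}
Let $2\le k\le n-2$ and $G\le S_n$. Every non-zero coefficient of $H^*(\Delta_{k,n};G)$ contains the trivial character if and only if $G$ has more orbits on the $k$-subsets of $\{1,\dots,n\}$ than on its points. This holds whenever $\Delta_{k,n}$ has a $G$-invariant lattice triangulation.
\end{corollary}

\begin{proof}
We may assume $k\le n/2$. By Theorem~\ref{thm:trivial} and its proof, only $H^*_1$ needs to be checked. The multiplicity of the trivial character of $G$ in the effective character $H^*_1$ is the difference of the two numbers of orbits. This proves the first claim.

Suppose that the two numbers are equal and that an invariant lattice triangulation exists. The vertices of $\Delta_{k,n}$ span $\RR^n$, so the barycentres of the vertex orbits span the $G$-fixed subspace. By assumption they form a basis of it. In this basis, the barycentre of $\Delta_{k,n}$ has positive coordinates. It also lies in the relative interior of a unique simplex of the triangulation, which must be $G$-stable. Averaging over $G$ expresses it using only the orbits contained in that simplex. So the simplex has $\binom nk>n$ vertices, which is impossible.
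\end{proof}

\section{Sums of coefficients}\label{sec:sums}

We now sum the characters $E(K,L,c)$ over $L$. Let $\sigma$ have cycle type $\mu=(\mu_1,\dots,\mu_\ell)$. For $0<K<N$, put $g=\gcd(K,\mu_1,\dots,\mu_\ell)$ and
\[
\varepsilon_\sigma(K)=\sum_{0\le rj<K}(-1)^j\Lambda^j(\sigma)(K-rj)^{\ell-1}
=[w^K]\ \prod_i(1-w^{r\mu_i})\sum_{p\ge1}p^{\ell-1}w^p.
\]
The following count is the one used in \cite[Section~4.1]{CK}.

\begin{lemma}\label{lem:sum}
We have $H^*(\Delta^r_{K,n};S_n)[1](\sigma)=g\,\varepsilon_\sigma(K)$. If $r=1$, then $\sum_{L\ge1}E(K,L,1)(\sigma)$ equals $\varepsilon_\sigma(K)$ when $g=1$, and vanishes otherwise.
\end{lemma}

\begin{proof}
Fix $j$ with $\Lambda^j(\sigma)\ne0$, and let $p=K-rj\ge1$. By \eqref{eq:chars}, $\gcd(\mu_1,\dots,\mu_\ell)$ divides $j$. Hence $g$ divides $j$ and $\gcd(p,\mu_1,\dots,\mu_\ell)=g$. The sum of $M(p,d)(\sigma)$ over all $d\equiv f\pmod p$ counts the solutions $y\in(\ZZ/p\ZZ)^\ell$ of $\sum\mu_iy_i=f$. So it equals $gp^{\ell-1}$ if $g$ divides $f$, and is zero otherwise. Summing $E(K,rm+1,K)$ over $m\ge0$ produces this sum with $f=-j$. For $r=1$, summing $E(K,L,1)$ over $L\ge1$ produces it with $f=-1$.
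\end{proof}

\subsection{Decorated ordered set partitions}

Following \cite{Early,Kim}, an \emph{$r$-hypersimplicial $(k,n)$-DOSP} is a cyclically ordered partition of $\{1,\dots,n\}$ into blocks $B_i$, decorated with integers $0<k_i<r|B_i|$ whose sum is $k$. The case $r=1$ of the next result is \cite[Theorem~4.1]{CK}, where the authors ask for a simpler proof. Similar logarithms are expanded in \cite{SSW,Jiang}.

\begin{proposition}\label{prop:dosp}
The character $H^*(\Delta^r_{k,n};S_n)[1]$ is the permutation character of $S_n$ on the $r$-hypersimplicial $(k,n)$-DOSPs.
\end{proposition}

\begin{proof}
Let $\mathsf H(w)=\sum_{s\ge0}h_sw^s$, and write $\mathsf p_\mu$ for the power sums. A single decorated block is enumerated by $F=\sum_{s\ge1}h_s(w+\dots+w^{rs-1})$, where $w$ records the decoration. By the cycle index of cyclic arrangements \cite{BLL}, the permutation character is the part of degree $n$ in the coefficient of $w^k$ in
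\[
\sum_{d\ge1}\frac{\varphi(d)}d\ \mathsf p_d\Big[\log\frac1{1-F}\Big].
\]
Here $\varphi$ is Euler's function, and the plethysm sends $\mathsf p_i$ to $\mathsf p_{di}$ and $w$ to $w^d$. Since $1-F=(\mathsf H(w^r)-w\mathsf H(1))/(1-w)$, we have
\[
\log\frac1{1-F}=\log(1-w)-\log\mathsf H(w^r)+\sum_{p\ge1}\frac{w^p}p\sum_\nu p^{\ell(\nu)}\prod_i(1-w^{r\nu_i})\frac{\mathsf p_\nu}{z_\nu}.
\]
The first two terms do not contribute, as $n>0$ and $k<rn$. Using $z_{d\nu}=d^{\ell(\nu)}z_\nu$, the character value at $\sigma$ is
\[
\sum_{d\,\mid\,\gcd(\mu_1,\dots,\mu_\ell)}\varphi(d)\ [w^k]\prod_i(1-w^{r\mu_i})\sum_{p\ge1,\ d\mid p}p^{\ell-1}w^p.
\]
The coefficient of $w^k$ here is $\varepsilon_\sigma(k)$ if $d$ divides $k$, and is zero otherwise. With $K=k$, the total is $\sum_{d\mid g}\varphi(d)\,\varepsilon_\sigma(k)=g\,\varepsilon_\sigma(k)$, and Lemma~\ref{lem:sum} applies.
\end{proof}

\subsection{Eulerian quasisymmetric functions}

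Shareshian and Wachs \cite{SW} attach a symmetric function $Q_{(n),K}$ to the $n$-cycles with $K$ excedances. Henderson and Wachs \cite{HW} proved that it is Schur positive. Our family gives an explicit expansion, together with a second grading.

\begin{theorem}\label{thm:Q}
Let $r=1$ and $0<K<n$. Then
\[
Q_{(n),K}=\sum_{L=1}^{n-1}E(K,L,1),
\]
and each summand is the sum of skew Schur functions given by Proposition~\ref{prop:sym} and \eqref{eq:main}. The dimension of $E(K,L,1)$ is the number of $\pi\in S_{n-1}$ such that $\pi$ has $K-1$ descents and $\pi^{-1}$ has $L-1$ descents.
\end{theorem}

\begin{proof}
By \cite[Theorem~4.1 and the proof of Lemma~4.2]{SSW}, the value of $Q_{(n),K}$ at $\sigma$ is $\varepsilon_\sigma(K)$ if $g=1$ and zero otherwise. The first claim now follows from Lemma~\ref{lem:sum} and Proposition~\ref{prop:sym}(3). Evaluating \eqref{eq:double} at the identity gives
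\[
\sum_{K,L\ge1}\dim E(K,L,1)\,x^Ky^L=(1-x)^n(1-y)^n\sum_{i,j\ge1}\binom{ij+n-2}{n-1}x^iy^j.
\]
This is the formula of Carlitz, Roselle and Scoville \cite{CRS} for the two-sided Eulerian polynomial of $S_{n-1}$.
\end{proof}

For example, let $n=6$ and $K=3$. Then $E(3,2,1)=E(3,4,1)=h_5h_1$ and $E(3,3,1)=s_{42}+s_{32}h_1+h_4h_2$, with dimensions $6$, $6$ and $54$. The other summands vanish, so
\[
Q_{(6),3}=3s_6+3s_{51}+3s_{42}+s_{33}+s_{321}.
\]

\section{Discussion and open problems}\label{sec:discussion}

\noindent\textbf{Explicit modules.}
By \cite{EKS,Stap23}, the polynomial $H^*(\Delta_{k,n};S_n)$ is the graded character of the Jacobian ring of the $k$-th elementary symmetric polynomial. Theorem~\ref{thm:main} therefore identifies each graded piece of this ring with a direct sum of skew Specht modules, but our proof works only with characters.

\begin{question}
Is there a natural filtration of the Jacobian ring whose quotients are the skew Specht modules of the shapes $D(\alpha)$?
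\end{question}

\noindent\textbf{Permutation characters and triangulations.}
We have not determined which coefficients are permutation characters, and there are sporadic cases. For $\Delta_{3,6}$ we find $H^*_2=h_4h_1^2+h_6+s_{222}$. This is a permutation character because $h_6+s_{222}$ is afforded by the action of $S_6$ on six points twisted by an outer automorphism.

\begin{question}
For which $k$, $n$ and $m$ is $H^*_m(\Delta_{k,n};S_n)$ a permutation character?
\end{question}

Finally, Corollary~\ref{cor:subgroups} gives a necessary condition for a subgroup of $S_n$ to preserve a lattice triangulation of $\Delta_{k,n}$. The classification of these subgroups, which is also requested in \cite[Question~6.4]{CK}, remains open.

\begin{thebibliography}{99}

\bibitem{AZ} K.~A. Adiprasito and M.~Zhang. Unimodality of the hypersimplex. arXiv:2612.39016, 2026.

\bibitem{BLL} F.~Bergeron, G.~Labelle, and P.~Leroux. \emph{Combinatorial Species and Tree-like Structures}. Cambridge University Press, 1998.

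\bibitem{CRS} L.~Carlitz, D.~P. Roselle, and R.~A. Scoville. Permutations and sequences with repetitions by number of increases. \emph{J. Combin. Theory} 1 (1966), 350--374.

\bibitem{Clarke} O.~Clarke. The equivariant Ehrhart theory of polytopes with order-two symmetries: Part II. arXiv:2610.17988, 2026.

\bibitem{CK} O.~Clarke and M.~K\"olbl. Equivariant Ehrhart theory of hypersimplices. arXiv:2412.06524, 2024.

\bibitem{Early} N.~Early. Conjectures for Ehrhart $h^*$-vectors of hypersimplices and dilated simplices. arXiv:1710.09507, 2017.

\bibitem{EKS} S.~Elia, D.~Kim, and M.~Supina. Techniques in equivariant Ehrhart theory. arXiv:2205.05900, 2022.

\bibitem{FM} L.~Ferroni and D.~McGinnis. Lattice points in slices of prisms. arXiv:2202.11808, 2022.

\bibitem{HW} A.~Henderson and M.~L. Wachs. Unimodality of Eulerian quasisymmetric functions. \emph{J. Combin. Theory Ser. A} 119 (2012), 135--145.

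\bibitem{Jiang} Y.~Jiang. A flag refinement of the $h^*$-formula for the hypersimplices. arXiv:2610.07451, 2026.

\bibitem{Katzman} M.~Katzman. The Hilbert series of algebras of the Veronese type. \emph{Comm. Algebra} 33 (2005), 1141--1146.

\bibitem{Kim} D.~Kim. A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex. \emph{J. Combin. Theory Ser. A} 173 (2020), 105213.

\bibitem{Li} N.~Li. Ehrhart $h^*$-vectors of hypersimplices. \emph{Discrete Comput. Geom.} 48 (2012), 847--878.

\bibitem{SSW} B.~Sagan, J.~Shareshian, and M.~L. Wachs. Eulerian quasisymmetric functions and cyclic sieving. \emph{Adv. in Appl. Math.} 46 (2011), 536--562. arXiv:0909.3143.

\bibitem{SW} J.~Shareshian and M.~L. Wachs. Eulerian quasisymmetric functions. \emph{Adv. Math.} 225 (2010), 2921--2966.

\bibitem{Stanley80} R.~P. Stanley. Decompositions of rational convex polytopes. \emph{Ann. Discrete Math.} 6 (1980), 333--342.

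\bibitem{EC2} R.~P. Stanley. \emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\bibitem{Stap11} A.~Stapledon. Equivariant Ehrhart theory. \emph{Adv. Math.} 226 (2011), 3622--3654.

\bibitem{Stap23} A.~Stapledon. Equivariant Ehrhart theory, commutative algebra and invariant triangulations of polytopes. arXiv:2311.17273, 2023.

\bibitem{Stem92} J.~R. Stembridge. Eulerian numbers, tableaux, and the Betti numbers of a toric variety. \emph{Discrete Math.} 99 (1992), 307--320.

\bibitem{Stem02} J.~R. Stembridge. A concise proof of the Littlewood--Richardson rule. \emph{Electron. J. Combin.} 9 (2002), Note 5.

\bibitem{Viennot} G.~X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
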